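\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Del}[1]{\boldsymbol{\Delta}^0_{#1}}

\title{An elementary construction of Borel common transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a compact subgroup of a Polish group $G$. Ando and Thom showed
that, under Ore's index condition, some Borel subset of $G$ represents the
left cosets and the right cosets of $H$ at the same time. We give a short
proof, in which such a set is defined by a formula involving the Haar measure
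of $H$. No selection, uniformization or parametrization theorem is used. As an
application, we show that the set can be taken of Borel class $\Del{7}$. An
example shows that it cannot always be taken locally closed. This answers a
question of Ando and Thom.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a subgroup of a group $G$. A \emph{common transversal} for $H$ is a
subset of $G$ that contains exactly one element of every left coset $gH$ and
exactly one element of every right coset $Hg$. Counting the cosets of either
kind inside a double coset shows that such a set can only exist under the
\emph{index condition}
\[
[H:H\cap gHg^{-1}]=[H:H\cap g^{-1}Hg]\qquad\text{for all } g\in G.
\]
Ore \cite{Ore} proved that this condition is also sufficient. In a topological
group, one would like the transversal to have some regularity. Closed common
transversals exist in profinite groups, by work of Appelgate and Onishi, but
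not in all compact groups; we refer to \cite{AT} for both facts. Our purpose
is to give a short proof of the main theorem of Ando and Thom
\cite[Theorem 1.1]{AT}.

\begin{theorem}[Ando--Thom]\label{thm main}
If a compact subgroup $H$ of a Polish group $G$ satisfies the index condition,
then $H$ has a common transversal that is a Borel subset of $G$.
\end{theorem}

The proof in \cite{AT} parametrizes the left and the right cosets over the
space of double cosets, matches cosets with equal parameters, and lifts the
matching to $G$. The parametrization comes from a theorem of Mauldin
\cite{Mauldin} when the index is infinite, and from the Lusin--Novikov theorem
when it is finite. (See Maitra and Srivatsa \cite{MS} for simplified proofs of
parametrization theorems of this kind.) The lifting relies on the
Kuratowski--Ryll-Nardzewski theorem and on measurability arguments in spaces
of closed sets.

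We keep the idea of matching cosets with equal parameters, but we write the
parameter down. We code left cosets by real numbers and label each of them,
up to a correction, by the Haar measure of the cosets that precede it in its
double coset. One formula covers finite and infinite index. The lifting is
done by a single $G_\delta$ set that does not depend on the matching. Apart
from elementary topology, we need only the Haar measure and the measurability
assertion in Fubini's theorem. Completeness of $G$ is never used, so the
theorem holds for all separable metrizable groups.

The ingredients are classical. Distribution functions are used in this way in
the proof of the isomorphism theorem for measures
\cite[Theorem 17.41]{Kechris}. The closest argument we know is the
parametrized version of that proof by Beiglb\"ock, Pammer and Schrott
\cite{BPS}, which again appeals to Mauldin's theorem. Our coding is Cantor's
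interleaving of digits, in the block form attributed to J.~K\"onig, and the
correction is the shift familiar from the Schr\"oder--Bernstein theorem. What
makes the proof short is the observation that the interleaving map is
\emph{right-continuous}. For an arbitrary Borel coding, the distribution
function may omit a null set of labels, and these gaps have to be filled in
all double cosets at once. For a right-continuous coding there are no gaps.

At the end of Section 4 of \cite{AT}, Ando and Thom ask whether the
transversal can be found at a specific level of the Borel hierarchy, and
whether it can even be locally closed. The first question is answered by
inspecting our formula, and the second by a classical example.

\begin{theorem}\label{thm rank}
The common transversal in Theorem \ref{thm main} can be chosen of class
$\Del{7}$. In general it cannot be chosen $F_\sigma$, and hence not locally
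closed, even when $G$ is compact and abelian.
\end{theorem}

Theorem \ref{thm main} is proved in Sections \ref{sec index} and
\ref{sec proof}, and Theorem \ref{thm rank} in Section \ref{sec examples}.

\section{Labellings and the index condition}\label{sec index}

In this section we reduce Theorem \ref{thm main} to a statement about left
cosets alone. Throughout, $G$ is a separable metrizable group and $H$ is a
compact subgroup. Recall that, by compactness, the projection
$Y\times H\to Y$ is a closed map for every space $Y$.

We first choose a point in each nonempty intersection of a left and a right
coset, by the standard device of minimizing a semicontinuous injection.

\begin{lemma}\label{lem M}
There is a $G_\delta$ set $M\subset G$ that contains exactly one point of
every nonempty set of the form $xH\cap Hy$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be a base of $G$ and put
$\varphi=\sum_j 3^{-j}\mathbf{1}_{U_j}$. This function is injective and lower
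semicontinuous, so on every nonempty compact set it attains its minimum at
exactly one point. Let $M$ be the set of all $g$ that minimize $\varphi$ on
$gH\cap Hg$. Since $gH\cap Hg=xH\cap Hy$ for every $g\in xH\cap Hy$, the set
$M$ contains exactly one point of each such intersection.

We have $g\notin M$ if and only if, for some rational $r$,
\[
\varphi(g)>r\quad\text{and}\quad
\exists h\in H\ \big(g^{-1}hg\in H \text{ and } \varphi(hg)\le r\big).
\]
The first condition on $g$ is open and the second is closed. Thus
$G\setminus M$ is $F_\sigma$.
\end{proof}

Let $n(g)=[H:H\cap gHg^{-1}]$, where every infinite index is written as
$\infty$. This is the number of left cosets in $HgH$. Put
\[
I_n=\Big\{0,\frac1n,\dots,\frac{n-1}{n}\Big\}\quad(n<\infty),
\qquad I_\infty=[0,1).
\]

\begin{definition}
A \emph{labelling} is a function $\lambda\colon G\to[0,1)$ that is constant on
left cosets and, for every $g\in G$, induces a bijection from the set of left
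cosets in $HgH$ onto $I_{n(g)}$.
\end{definition}

The next lemma is Ore's argument, and it is the only place where the index
condition enters.

\begin{lemma}\label{lem T}
Suppose that the index condition holds and that $\lambda$ is a labelling. Then
\[
T=\{g\in M\mid \lambda(g)=\lambda(g^{-1})\}
\]
is a common transversal for $H$. If $\lambda$ is Borel, then so is $T$.
\end{lemma}

\begin{proof}
Fix a double coset $D=HxH$. Inversion turns the right cosets in $D$ into the
left cosets in $Hx^{-1}H$. Hence $g\mapsto\lambda(g^{-1})$ induces a bijection
from the right cosets in $D$ onto $I_{n(x^{-1})}=I_{n(x)}$. Equality of labels
therefore defines a bijection between the left and the right cosets in $D$.
Any left coset $hxH$ and any right coset $Hxk$, with $h,k\in H$, meet in
$hxk$. So $T\cap D$ consists of exactly one point from the intersection of
each matched pair. The last assertion is clear.
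\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

It remains to find a Borel labelling. We begin with the coding. Give
$Q=[0,1)^{\N}$ the product topology, where $\N=\{1,2,\dots\}$.

\begin{lemma}\label{lem p}
There is a right-continuous bijection $p\colon[\frac12,1)\to Q$ such that $p$
and $p^{-1}$ are Borel. In fact, preimages of open sets under both maps are
$F_\sigma$.
\end{lemma}

\begin{proof}
We use binary expansions with infinitely many zeros. Such a string of digits
splits uniquely into blocks from the list $0,10,110,\dots$, and every sequence
of blocks occurs. Partition $\N$ into infinite sets $A_1,A_2,\dots$. For
$t=0.1w_1w_2w_3\dots$ with blocks $w_i$, let the $j$-th coordinate of $p(t)$
be the number whose expansion consists of the blocks $w_i$, $i\in A_j$, in
their original order. This defines a bijection.

The numbers with the same first $m$ blocks as $t$ form an interval $J_m(t)$ of
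the form $[a,b)$. Its image $p(J_m(t))$ is a product of intervals of that
form, all but finitely many of which are $[0,1)$. As $m\to\infty$, the lengths
of $J_m(t)$ and of each factor of $p(J_m(t))$ tend to zero. Hence $p$ is
right-continuous. It also follows that open subsets of $[\frac12,1)$, and
preimages of open subsets of $Q$, are unions of sets $J_m(t)$. There are only
countably many of these sets, and they and their images are $F_\sigma$.
\end{proof}

The following lemma will label the cosets in one double coset. We use the
convention $1/\infty=0$.

\begin{lemma}\label{lem line}
Let $C\subset[\frac12,1)$ be a Borel set that contains the limit of each of
its decreasing sequences, and let $n\in\N\cup\{\infty\}$ be its number of
points. Let $\nu$ be a Borel probability measure on $\R$ with $\nu(C)=1$ and
$\nu(\{t\})=1/n$ for all $t\in C$. Put $F(t)=\nu((-\infty,t))$ and
\[
N=\{t\in C\mid F(r)=F(t)\text{ for some rational } r>t\},\qquad
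B=\bigcup_{k\ge0}2^{-k}N.
\]
Then the following map is a bijection from $C$ onto $I_n$:
\[
\Lambda(t)=
\begin{cases}
t & \text{if } t\in N,\\
F(t)/2 & \text{if } t\notin N \text{ and } F(t)\in B,\\
F(t) & \text{if } t\notin N \text{ and } F(t)\notin B.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $n$ is finite, then $N$ and $B$ are empty, and $\Lambda=F$ sends the points
of $C$, in increasing order, to $0,\frac1n,\dots,\frac{n-1}n$.

Let $n=\infty$. Then $F$ is continuous and nondecreasing, with $F(0)=0$ and
$F(1)=1$. We claim that $F$ maps $C\setminus N$ bijectively onto $[0,1)$. The
points of $C$ at which $F=1$ lie in $N$. Given $s\in[0,1)$, let $b$ be the
largest number with $F(b)=s$. Any other point of $C$ at which $F=s$ is smaller
than $b$, and so lies in $N$. For every $r>b$ we have
$\nu([b,r))=F(r)-F(b)>0$. Thus $b\notin N$, and $C$ meets every interval
$[b,r)$, which forces $b\in C$. This proves the claim.

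Since $N\subset[\frac12,1)$, we have $B=N\sqcup\frac12B\subset[0,1)$. By the
claim, $\Lambda$ maps the three parts of $C$ in its definition bijectively
onto $N$, $\frac12B$ and $[0,1)\setminus B$, respectively. These sets
partition $[0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix a compatible metric $d\le\frac12$ on $G$ and a dense sequence $(x_j)$.
Define
\[
f\colon G\to Q,\qquad f(g)=\big(d(x_j,gH)\big)_{j\in\N}.
\]
This map is continuous because $H$ is compact, and $f(g)=f(g')$ if and only if
$gH=g'H$. So $c=p^{-1}\circ f$ is a Borel function whose level sets are the
left cosets.

Let $\mu$ be the Haar probability measure of $H$. For $g\in G$, let $\nu_g$ be
the image of $\mu$ under $h\mapsto c(hg)$, and put
\[
C_g=c(HgH)=p^{-1}(f(Hg)).
\]
Both depend only on $HgH$, since $\mu$ is right invariant. As $f(Hg)$ is
compact and $p$ is right-continuous, the Borel set $C_g$ is closed under
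decreasing limits. The fibres of $h\mapsto c(hg)$ are the left cosets of
$H\cap gHg^{-1}$ in $H$, so $C_g$ has $n(g)$ points, each of measure $1/n(g)$.
Thus Lemma \ref{lem line} applies to $(C_g,\nu_g)$. Write
$F_g,N_g,B_g,\Lambda_g$ for the resulting objects. They too depend only on
$HgH$, and therefore
\[
\lambda(g)=\Lambda_g(c(g))
\]
is a labelling.

Finally, we check that $\lambda$ is Borel. The set
$\{(g,y)\in G\times Q\mid y\in f(Hg)\}$ is closed, because $H$ is compact.
Substituting $y=p(t)$, we see that $\{(g,t)\mid t\in C_g\}$ is Borel. By
Fubini's theorem,
\[
(g,t)\mapsto F_g(t)=\mu(\{h\in H\mid c(hg)<t\})
\]
is Borel. The definitions of $N_g$ and $B_g$ add only countable unions, so
\[
\mathcal N=\{(g,t)\mid t\in N_g\}\quad\text{and}\quad
\mathcal B=\{(g,t)\mid t\in B_g\}
\]
are Borel. Hence $\Lambda_g(t)$ is a Borel function of $(g,t)$, and $\lambda$
is Borel. Lemma \ref{lem T} completes the proof.
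\end{proof}

\section{Applications and examples}\label{sec examples}

We now prove Theorem \ref{thm rank}. Call a map \emph{$\Sig{k}$-measurable} if
preimages of open sets are $\Sig{k}$. By induction on $m$, the preimage of a
$\Sig{m}$ set under such a map is $\Sig{m+k-1}$.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm rank}]
We keep the notation of the preceding proof and put
\[
u(g)=F_g(c(g))=\mu(\{h\in H\mid c(hg)<c(g)\}).
\]
By Lemma \ref{lem p}, the maps $p$ and $c$ are $\Sig{2}$-measurable. Hence
$\{(g,t)\mid t\in C_g\}$ is $G_\delta$, while the sets
$\{(g,t,h)\mid c(hg)<t\}$ and $\{(g,h)\mid c(hg)<c(g)\}$ are $F_\sigma$.

Let $Y$ be metrizable and $E\subset Y\times H$, with sections $E_y\subset H$.
If $E$ is closed, then $y\mapsto\mu(E_y)$ is upper semicontinuous by Fatou's
lemma. If $E$ is $F_\sigma$, this function is an increasing limit of upper
semicontinuous functions. Its strict superlevel sets are then $F_\sigma$, so
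it is $\Sig{3}$-measurable. In particular, $(g,t)\mapsto F_g(t)$ and $u$ are
$\Sig{3}$-measurable.

For fixed $r$, the condition $F_g(r)=F_g(t)$ is therefore $\Pii{3}$, and so
$\mathcal N$ and $\mathcal B$ are $\Sig{4}$. It follows that the conditions
$(g,c(g))\in\mathcal N$ and $(g,u(g))\in\mathcal B$ are $\Sig{6}$. They divide
$G$ into three pieces, on which $\lambda$ agrees with the $\Sig{3}$-measurable
functions $c$, $u/2$ and $u$. Since $M$ is $G_\delta$, the set $T$ of Lemma
\ref{lem T} is a finite Boolean combination of $\Sig{6}$ sets. Thus $T$ is
$\Del{7}$.
\end{proof}

The second assertion follows from a well-known example of a quotient map
without local sections.

\begin{example}
Let $G=(S^1)^{\N}$ and $H=\{\pm1\}^{\N}$. The index condition holds because
$G$ is abelian. The homomorphism $q(g)=g^2$ maps $G$ onto $G$ with kernel $H$,
so it maps any transversal $T$ bijectively onto $G$. Suppose that $T$ is a
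countable union of closed sets $K_i$. By the Baire category theorem, one of
the compact sets $q(K_i)$ has nonempty interior. The inverse of $q|_{K_i}$ is
continuous, so $q$ has a continuous section over a nonempty open set. Every
such set contains a circle obtained by fixing all coordinates but one. We
obtain a continuous square root on $S^1$, which is impossible. Hence no
transversal is $F_\sigma$. Locally closed subsets of $G$ are $F_\sigma$, so
none is locally closed.
\end{example}

\begin{remark}
We have not tried to optimize the class $\Del{7}$. The proof of Lemma
\ref{lem M}, with $gH$ in place of $gH\cap Hg$, gives a $G_\delta$ transversal
for the left cosets alone. We do not know whether the index condition always
yields a $G_\delta$ common transversal.
\end{remark}

\end{document}
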